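\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On the norm of the Brown--Ravenhall integral operator:\\
a proof by a sum of two squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burenkov and Evans proved that the integral operator governing the stability of the
Brown--Ravenhall atom has norm $\pi^2/4+1$ and no extremal functions. A short
elementary proof is given. The quadratic form is written as a sum of two squares,
each a weighted average of dilations, and the norm appears as $(\pi/2)^2+1^2$.
The argument also yields a remainder term, and hence strict positivity of the
energy at the critical nuclear charge.
\end{abstract}

\section{Introduction}

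This note concerns the operator
\begin{equation}\label{T}
(T\phi)(x):=\int_0^\infty t(x,y)\phi(y)\,dy,\qquad 0<x<\infty,
\end{equation}
in $L^2(0,\infty)$, whose kernel is
\begin{equation}\label{t}
t(x,y)=\frac12\sum_{l=0}^1 b_l(x)\,g_l(x/y)\,b_l(y),\qquad
b_l(x)=\sqrt{\frac{\sqrt{x^2+1}+(-1)^l}{x^2+1}},
\end{equation}
with
\[
g_0(u)=\log\left|\frac{u+1}{u-1}\right|,\qquad
g_1(u)=\frac12\Big(u+\frac1u\Big)g_0(u)-1 .
\]

It comes from the model of a relativistic one-electron atom proposed by Brown and
Ravenhall \cite{BR}. In units with $\hbar=m=c=1$ their Hamiltonian is
\[
B:=\Lambda_+\Big(D_0-\frac{\alpha Z}{|\cdot|}\Big)\Lambda_+ ,
\]
where $D_0$ is the free Dirac operator, $\Lambda_+$ is its positive spectral
projection, $\alpha$ is the fine structure constant and $Z\ge0$ is the nuclear
charge. Evans, Perry and Siedentop \cite{EPS} showed that $B$ is bounded below on
$\mathcal D:=\Lambda_+(C_0^\infty(\mathbb R^3)\otimes\mathbb C^4)$ precisely when
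$Z\le Z_c$, where
\[
\alpha Z_c=\frac{2}{\pi/2+2/\pi}=\frac{\pi}{\pi^2/4+1}.
\]
For such $Z$ the symbol $B$ also stands for the Friedrichs extension. The link with
$T$ is the partial wave decomposition in \cite{EPS}. It assigns to each
$\psi\in\mathcal D$ countably many functions $a_\nu$ on $(0,\infty)$ such that
$\sum_\nu\|a_\nu\|^2=\|\psi\|^2$ and
\begin{equation}\label{pw}
(B\psi,\psi)=\sum_\nu\left\{\int_0^\infty\!\sqrt{x^2+1}\,|a_\nu|^2dx
-\frac{\alpha Z}{\pi}\int_0^\infty\!\!\int_0^\infty
\overline{a_\nu(x)}\,k_\nu(x,y)\,a_\nu(y)\,dx\,dy\right\},
\end{equation}
with kernels satisfying
\begin{equation}\label{dom}
0\le k_\nu(x,y)\le (x^2+1)^{1/4}\,t(x,y)\,(y^2+1)^{1/4}.
\end{equation}

Tix \cite{Tix1} proved that $B$ is strictly positive for $Z\le Z_c$. Burenkov and
Evans \cite{BE} then proved that $\|T\|=\pi^2/4+1$ and that the norm is not attained.
Both papers use the Schur test, that is, the Schwarz inequality with well-chosen
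trial functions. Those of Tix are modelled on the ones in \cite{RRSMS} and lead to
an expression involving associated Legendre functions; see the summary in
\cite{Tix2}. Those in \cite{BE} are rational. There the resulting integrals are
evaluated by a series, an antiderivative and the residue theorem, and the supremum
of the bound obtained is found by following the sign changes of several derivatives.
Walter \cite{Wal} has adapted Tix's method to two dimensions.

The proof given here starts by factorizing the kernel. One substitution then turns
$(T\phi,\phi)$ into the sum of the squared norms of two averages of dilations, and
all parts of the theorem are read off from this identity. The constant arises as
\[
\Big(\int_0^{\pi/2}d\omega\Big)^2+\Big(\int_0^{\pi/2}\cos\omega\,d\omega\Big)^2 .
\]
No trial functions have to be guessed for the upper bound, no series or contour
integrals occur, and cases of equality need no discussion. The maximization is
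replaced by the fact that a convex function lies below its chord.

The ingredients are classical. The formula in Lemma \ref{abel} is a standard
representation of the Legendre functions of the second kind \cite[Chapter XV]{WW},
which also appears in \cite{Wal} in the proof of instability. Reading such a formula
as a product of two Abel kernels is Copson's device for the electrified disc
\cite{Cop}. Estimating an operator as an average of dilations is a familiar way to
prove inequalities of Hardy's type; cf.\ \cite[Chapter IX]{HLP}.

\section{The main results}

A non-null $\phi\in L^2(0,\infty)$ is called an \emph{extremal function} of $T$ if
$|(T\phi,\phi)|=\|T\|\,\|\phi\|^2$. Put
\[
C:=\frac{\pi^2}{4}+1,\qquad
\delta:=1+\frac\pi2-\frac{\pi^2}{4}=\frac{5-(\pi-1)^2}{4},
\]
and note that $\delta>0$ because $\pi<3.2$. Parts 1 and 2 of the following theorem
are the main result of \cite{BE}.

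\begin{theorem}\label{main}
The operator $T$ defined by \eqref{T} is bounded and symmetric in $L^2(0,\infty)$, and
\begin{enumerate}
\item $\|T\|=\pi^2/4+1$;
\item $T$ has no extremal functions.
\end{enumerate}
Moreover, for every $\phi\in L^2(0,\infty)$,
\begin{equation}\label{rem}
|(T\phi,\phi)|\le\int_0^\infty\Big(C-\frac{\delta}{\sqrt{x^2+1}}\Big)|\phi(x)|^2\,dx .
\end{equation}
\end{theorem}

For the atom this has the following consequence.

\begin{theorem}\label{atom}
If $Z\le Z_c$, then
\[
B\ \ge\ 1-\frac{Z}{Z_c}+\frac{\delta}{C}\,\frac{Z}{Z_c}\ >\ 0 .
\]
In particular, $0$ is not an eigenvalue of $B$ when $Z=Z_c$.
\end{theorem}

\begin{proof}
Use \eqref{dom}, and \eqref{rem} with $\phi=(x^2+1)^{1/4}|a_\nu|$. Since
$\alpha Z/\pi=Z/(CZ_c)$, the $\nu$-th term of \eqref{pw} is at least
\[
\int_0^\infty\Big\{\Big(1-\frac Z{Z_c}\Big)\sqrt{x^2+1}
+\frac\delta C\,\frac Z{Z_c}\Big\}|a_\nu|^2\,dx .
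\]
Replace $\sqrt{x^2+1}$ by $1$ and sum over $\nu$. This gives the bound on
$\mathcal D$, and the Friedrichs extension preserves it.
\end{proof}

\begin{remark}
Theorem \ref{atom} improves the bound $B\ge1-Z/Z_c$ of \cite{BE}. It is weaker than
the bound in \cite{Tix1}: at $Z=Z_c$ it gives $\delta/C\approx0.03$, whereas Tix
obtains about $0.09$.
\end{remark}

\section{Proof of Theorem \ref{main}}

We begin with the factorization of $g_0$ and $g_1$.

\begin{lemma}\label{abel}
For $l=0,1$ and distinct $x,y>0$,
\[
g_l(x/y)=2\int_0^{\min(x,y)}
\frac{(r/x)^l}{\sqrt{x^2-r^2}}\;\frac{(r/y)^l}{\sqrt{y^2-r^2}}\;r\,dr .
\]
\end{lemma}

\begin{proof}
With $X=\sqrt{x^2-r^2}$ and $Y=\sqrt{y^2-r^2}$ we have
\[
\frac{2r}{XY}=-2\frac{d}{dr}\log(X+Y),\qquad
\frac{2r^3}{XY}=\frac{x^2+y^2}{2}\cdot\frac{2r}{XY}+\frac{d}{dr}(XY).
\]
The first expression therefore has integral $\log\frac{x+y}{|x-y|}=g_0(x/y)$, and
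the second has integral $\frac12(x^2+y^2)g_0(x/y)-xy=xy\,g_1(x/y)$.
\end{proof}

In particular $t\ge0$, so that
\[
q(\phi):=\int_0^\infty\!\!\int_0^\infty t(x,y)\phi(x)\phi(y)\,dx\,dy\in[0,\infty]
\]
is defined for all non-negative $\phi\in L^2(0,\infty)$. In the lemmas below all
integrands are non-negative, and Tonelli's theorem justifies every change in the
order of integration.

We pass from momenta $x,r$ to energies $E,R$, writing throughout
\[
x=\tan\theta,\qquad E=\sqrt{x^2+1}=\sec\theta,\qquad R=\sqrt{r^2+1},
\]
with $0<\theta<\pi/2$. Since $x\,dx=E\,dE$, the relation
\[
\phi(x)=\frac{\sqrt x}{E}\,f(E)
\]
gives $|\phi(x)|^2dx=|f(E)|^2dE/E$. It thus identifies $L^2(0,\infty)$ unitarily with
$L^2((1,\infty),dE/E)$, the space in which the norms of $f$ and $A_lf$ below are
taken. Finally, set
\[
w_0(E):=\frac{E+1}{x}=\cot\frac\theta2,\qquad
w_1(E):=\frac{E-1}{x}=\tan\frac\theta2,\qquad
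\kappa_l:=\int_0^{\pi/2}\cos^l\omega\,d\omega ,
\]
so that $\kappa_0=\pi/2$, $\kappa_1=1$ and $C=\kappa_0^2+\kappa_1^2$.

\begin{lemma}\label{squares}
If $\phi\ge0$, then $q(\phi)=\|A_0f\|^2+\|A_1f\|^2$, where, for $R>1$,
\begin{equation}\label{A}
(A_lf)(R):=\int_0^{\pi/2}\Big(\frac rx\Big)^{l}\sqrt{w_l(E)}\,f(E)\,d\omega ,
\qquad E=R\sec\omega .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{t} and Lemma \ref{abel},
\[
q(\phi)=\sum_{l=0}^1\int_0^\infty\left(\int_r^\infty\Big(\frac rx\Big)^l\,
\frac{b_l(x)\phi(x)}{\sqrt{x^2-r^2}}\,dx\right)^2r\,dr .
\]
Here $b_l(x)\phi(x)\,dx=\sqrt{w_l(E)}\,f(E)\,dE/E$ and $x^2-r^2=E^2-R^2$. The
substitution $E=R\sec\omega$ gives
\[
\frac{dE}{E\sqrt{E^2-R^2}}=\frac{d\omega}{R},
\]
so the inner integral equals $(A_lf)(R)/R$. It remains to observe that
$r\,dr/R^2=dR/R$.
\end{proof}

The two bounds now follow from \eqref{A}.

\begin{lemma}\label{lower}
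Let $\phi_\varepsilon$ correspond to the unit vector
$f_\varepsilon(E)=\sqrt{2\varepsilon}\,E^{-\varepsilon}$, $\varepsilon>0$. Then
$\liminf_{\varepsilon\to0}q(\phi_\varepsilon)\ge C$.
\end{lemma}

\begin{proof}
Let $K_l(R,\omega)$ be the factor multiplying $f(E)$ in \eqref{A}. For fixed $\omega$
it tends to $\cos^l\omega$ as $R\to\infty$. The substitution $u=R^{-2\varepsilon}$ gives
\[
\|A_lf_\varepsilon\|^2=\int_0^1\left(\int_0^{\pi/2}
K_l\big(u^{-1/(2\varepsilon)},\omega\big)\cos^\varepsilon\omega\,d\omega\right)^2du .
\]
Fatou's lemma, applied to both integrals, yields
$\liminf_{\varepsilon\to0}\|A_lf_\varepsilon\|^2\ge\kappa_l^2$.
\end{proof}

\begin{lemma}\label{upper}
If $\phi\ge0$, then
$\displaystyle q(\phi)\le\int_0^\infty\Big(C-\frac\delta E\Big)\phi(x)^2\,dx$.
\end{lemma}

\begin{proof}
In \eqref{A} we have $r\le x$, and so $r/x\le R/E=\cos\omega$. By the
Cauchy--Schwarz inequality for the measure $\cos^l\omega\,d\omega$,
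\[
(A_lf)(R)^2\le\kappa_l\int_0^{\pi/2}(w_lf^2)(R\sec\omega)\,\cos^l\omega\,d\omega .
\]
Integrate over $R>1$ against $dR/R$. For fixed $\omega$ this measure is $dE/E$, and
the condition $R>1$ becomes $\omega<\theta$. Hence
\[
\|A_lf\|^2\le\kappa_l\int_1^\infty w_l(E)
\Big(\int_0^\theta\cos^l\omega\,d\omega\Big)f(E)^2\,\frac{dE}{E}.
\]
Adding the two inequalities and using $\sin\theta\tan\frac\theta2=1-\cos\theta$,
we obtain
\begin{equation}\label{weight}
q(\phi)\le\int_0^\infty
\Big(\frac\pi2\,\theta\cot\frac\theta2+1-\cos\theta\Big)\phi(x)^2\,dx .
\end{equation}

On $[0,\pi/2]$, $\theta-\tan\frac\theta2$ is a convex function of $\sin\theta$,
because its derivative with respect to $\sin\theta$ is $1/(1+\cos\theta)$, which
increases. It therefore lies below its chord:
$\theta-\tan\frac\theta2\le(\frac\pi2-1)\sin\theta$. Multiplication by
$\cot\frac\theta2=(1+\cos\theta)/\sin\theta$ gives
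\[
\theta\cot\frac\theta2\le\frac\pi2+\Big(\frac\pi2-1\Big)\cos\theta .
\]
Thus the bracket in \eqref{weight} is at most $C-\delta\cos\theta=C-\delta/E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The kernel $t$ is symmetric and non-negative. For unit vectors $\phi,\chi$,
Lemma \ref{upper} gives
$2\iint t(x,y)|\phi(x)||\chi(y)|\,dx\,dy\le q(|\phi|+|\chi|)\le4C$, so $T$ is bounded
and symmetric. Since $|(T\phi,\phi)|\le q(|\phi|)$, the same lemma proves
\eqref{rem}. As $\delta>0$, it follows that $|(T\phi,\phi)|<C\|\phi\|^2$ for every
non-null $\phi$. Together with Lemma \ref{lower}, this proves parts 1 and 2.
\end{proof}

\begin{remark}
The estimate \eqref{weight} is closely related to the one in \cite{BE}. Its first
term is exactly what the Schur test gives there with the trial function $x/(x^2+1)$,
for which \cite{BE} refers to \cite{Tix1}. Its second term $1-\cos\theta$ is slightly
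larger than the corresponding term $\sin\theta\,(1-\cos\theta)$ in \cite{BE}. This
small concession lets a single substitution serve for both values of $l$, and makes
the second term linear in $\cos\theta$, so that the chord inequality suffices.
\end{remark}

\begin{remark}
The massless operator $T_0$, in which both $b_l(x)$ are replaced by $x^{-1/2}$, is
covered by the same argument with $E=x$, $R=r$ and $w_l=1$. Then
$(A_lf)(R)=\int_0^{\pi/2}f(R\sec\omega)\cos^l\omega\,d\omega$ in
$L^2((0,\infty),dR/R)$. The Cauchy--Schwarz inequality gives $\|T_0\|\le C$, and the
functions $f_\varepsilon$, extended by zero to $(0,1]$, give $\|T_0\|\ge C$. For an
extremal function, equality in the Cauchy--Schwarz inequality would force $|f|$ to be
constant almost everywhere, and hence null. So $T_0$ has no extremal functions either.
\end{remark}

\end{document}
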